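\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\n}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{Morphogen transport in the presence of glypicans:\\ a short proof of well-posedness and dimension reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the model of Hufnagel et al., diffusion in a thin rectangle is coupled along one side to a parabolic equation, three ODEs and a Dirac source. Ma\l ogrosz proved that this problem is globally well-posed and that its solutions converge to the solution of a one dimensional system as the thickness tends to $0$. We give a short proof of both theorems, under the same hypotheses and in the same norms. Once the ODEs are solved, the quadratic reaction terms become globally Lipschitz in $L_1$. A single contraction on the boundary then covers the regular source, the singular source and the limit system. The proof also gives the optimal rate of convergence in these norms.
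\end{abstract}

\section{Introduction}

In Wolpert's theory of positional information \cite{Wol}, a cell of a developing tissue learns where it is from the concentration of a morphogen, a substance released by a small group of cells and captured by receptors. Models of this process couple diffusion equations for the mobile substances with ODEs for the immobile ones. Such systems are analysed in \cite{KLW,Mal1}, and a model with receptors on the boundary of the domain is studied in \cite{ERV}. The model \textbf{[HKCS]} of Hufnagel, Kreuger, Cohen and Shraiman \cite{Huf} concerns the morphogen Wingless in the wing disc of the fruit fly. It includes glypicans, which bind the morphogen and pass it along the surface of the disc.

Ma\l ogrosz devoted three papers to this model. The version on an interval, \textbf{[HKCS].1D}, is treated in \cite{Mal2}, and the steady states of the version on a rectangle, \textbf{[HKCS].2D}, in \cite{Mal4}. The main results of \cite{Mal3}, Theorems 2 and 3 there, say that the evolution problem \textbf{[HKCS].2D} is globally well-posed and reduces to \textbf{[HKCS].1D} when the rectangle is flattened. The difficulty is that the point source makes the morphogen concentration unbounded, and this concentration multiplies the receptor concentration, which no diffusion regularises.

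In this paper we reprove both theorems. The argument of \cite{Mal3}, the only earlier one known to us, first solves a regularised problem. It then solves the singular problem locally in time in weighted fractional spaces, and continues the solution by comparing the two problems. Uniqueness, the a priori bounds and each of the two limits take a separate estimate based on a singular Gronwall inequality. We replace this scheme by one contraction in $L_1$, which is global in time and uniform in the thickness and in the width of the source.

\subsection{The [HKCS].2D model}

We use the nondimensional form derived in \cite{Mal3}. Let $I=(-1,1)$ and $\Omega=I\times(0,1)$, and identify $I$ with the side $I\times\{0\}$. The free morphogen $u_1$ lives on $\Omega$. The morphogen-glypican complexes $u_2$, the free receptors $u_3$ and two kinds of occupied receptors $u_4,u_5$ live on $I$. We group the unknowns on $I$ as
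\[
v=(v_1,v_2)=(u_1|_{x_2=0},u_2),\qquad r=(r_3,r_4,r_5)=(u_3,u_4,u_5).
\]
For thickness $h\in(0,1]$ the system is
\begin{subequations}\label{sys}
\begin{align}
\partial_tu_1-\partial_{x_1}^2u_1-h^{-2}\partial_{x_2}^2u_1+b_1u_1&=0&&\text{in }\Omega,\label{sysA}\\
-h^{-2}\partial_{x_2}u_1&=f_1(v,r)+p_1\eta^\epsilon&&\text{on }I,\label{sysB}\\
\partial_tu_2-d\,\partial_{x_1}^2u_2&=f_2(v,r)&&\text{on }I,\label{sysC}\\
\partial_tu_i&=f_i(v,r),\quad i=3,4,5,&&\text{on }I,\label{sysD}
\end{align}
\end{subequations}
with $u(0)=u_0=(u_{01},\dots,u_{05})$ and homogeneous Neumann conditions for $u_2$ on $\partial I$ and for $u_1$ on the other three sides of $\Omega$. The reaction terms are
\begin{align*}
f_1&=-(c_1+r_3)v_1+c_2v_2+c_4r_4, & f_4&=v_1r_3-(b_4+c_4)r_4,\\
f_2&=c_1v_1-(b_2+c_2+c_3r_3)v_2+c_5r_5, & f_5&=c_3v_2r_3-(b_5+c_5)r_5,\\
f_3&=-(b_3+v_1+c_3v_2)r_3+c_4r_4+c_5r_5+p_3,
\end{align*}
and we put $f=(f_1,f_2)$. The source of the model is $\eta^0=\delta$, the Dirac mass at $x_1=0$. For $\epsilon\in(0,1]$ it is replaced by the standard mollifier $\eta^\epsilon$, a smooth probability density supported in $[-\epsilon,\epsilon]$.

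\subsection{Overview}

Section \ref{sec:tools} contains the two observations on which the proof rests. First, when two solutions are subtracted, the only term with an unbounded coefficient also appears as a damping term in the equation for the free receptors. Its time integral is therefore controlled, however large the coefficient is (Lemma \ref{lem:ode}). Second, seen from the side $I$, the heat semigroup of the rectangle is the heat semigroup of the interval times a scalar function of $t/h^2$ (Lemma \ref{lem:theta}). In Section \ref{sec:boundary} we solve the resulting integral equation for $v$, for all $(h,\epsilon)\in[0,1]^2$ at once. In Section \ref{sec:main} the two theorems follow by linear estimates.

Several ingredients come from earlier work. From \cite{Mal3} we take the cosine expansions, the auxiliary function $m^\mu$, semigroup bounds of the type \eqref{smooth}, the use of the sums $u_3+u_4$ and $u_3+u_4+u_5$, and the proof of nonnegativity by truncation. What we need of these is proved below. For the stationary problem, \cite{Mal2,Mal4} eliminate the receptors and estimate differences in $L_1$, following \cite{BS}; Lemma \ref{lem:ode} is a time dependent relative of that argument. The reduction of a nonlinear flux condition to a Volterra equation is classical \cite{MW,Can}, and exponentially weighted norms are due to Bielecki \cite{Bie}. Bobrowski and Kunze \cite{BK} treat singular limits, thin layers among them, by a uniform contraction in $L_1$ in time, and improve the convergence afterwards. We proceed in the same order. Their theorem requires a nonlinearity which is Lipschitz on the state space, and it does not apply to \eqref{sys}.

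\section{Notation}

We write $I_T=(0,T)\times I$ and $y_\pm=\max\{\pm y,0\}$. For vectors, inequalities and positive parts are taken componentwise, and $|\cdot|$ and all norms are sums over the components.

Let $\phi_0=1/\sqrt2$, $\psi_0=1$ and, for $i,j\ge1$, $\phi_i(x_1)=\cos(i\pi(x_1+1)/2)$, $\psi_j(x_2)=\sqrt2\cos(j\pi x_2)$. Coefficients in the orthonormal bases $(\phi_i)$ of $L_2(I)$ and $(\phi_i\psi_j)$ of $L_2(\Omega)$ are denoted $\hat g_i$ and $\hat w_{ij}$. For $s\in\mathbb R$, the spaces $X^s(I)$ and $X^s(\Omega)$ consist of the cosine series for which
\[
\n{g}_{X^s(I)}^2=\sum_{i\ge0}(1+i)^{4s}\hat g_i^2,\qquad
\n{w}_{X^s(\Omega)}^2=\sum_{i,j\ge0}(1+i+j)^{4s}\hat w_{ij}^2
\]
are finite. These are the spaces of \cite{Mal3}, with equivalent norms. One has $X^0=L_2$, $X^{1/2}=W^1_2$ and $X^{-s}=(X^s)^*$. We put $(Eg)(x_1,x_2)=g(x_1)$ and $Pw=\int_0^1w(\cdot,x_2)\,dx_2$.

The hypotheses of \cite{Mal3} are in force throughout:
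\begin{equation}\label{ass}
\begin{gathered}
d,b_i>0,\qquad c_i,p_1,p_3\ge0,\qquad 2<p<\infty,\qquad 0<\theta<\min\Big\{\frac1{16},\frac1{2p}\Big\},\\
0\le u_0\in X^{1/2+\theta}(\Omega)\times X^{1/2}(I)\times L_\infty(I)^3.
\end{gathered}
\end{equation}
As there, we abbreviate
\[
Z_1=X^{1/2-\theta}(\Omega),\quad Z_{1+}=X^{1/2+\theta}(\Omega),\quad Z_2=X^{1/2}(I),\quad Z_3=Z_4=Z_5=L_p(I).
\]
We fix one more exponent $q$ by
\begin{equation}\label{q}
\frac18=2\theta+\frac{1-2\theta}{q},\qquad\text{so that}\qquad 8<q<\infty,\qquad \frac1q<\frac14-4\theta .
\end{equation}
The parameter $\mu=(h,\epsilon)$ ranges over $[0,1]^2$. In Sections \ref{sec:tools} and \ref{sec:boundary} the time $T$ is finite and arbitrary. Constants $C$ may depend on $T$, on the data \eqref{ass} and on fixed exponents, but not on $\mu$.

\section{Analytical Tools}\label{sec:tools}

\subsection{An inequality for the ODE part}

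Fix $r_0\in[0,\infty)^3$. For given $v\in L_1(0,T)^2$, the system
\[
r_i'=f_i(v,r),\quad i=3,4,5,\qquad r(0)=r_0,
\]
is linear in $r$ with integrable coefficients. Its Picard iterates therefore converge to a unique absolutely continuous solution, which we denote $R[v]$.

\begin{lem}\label{lem:ode}
Let $0\le v\in L_1(0,T)^2$ and $r=R[v]$.
\begin{enumerate}
\item We have $r\ge0$ and $|r|\le\max\{|r_0|,\,p_3/\min\{b_3,b_4,b_5\}\}$.
\item Let $\tilde v\in L_1(0,T)^2$ be of any sign, let $\tilde r=R[\tilde v]$, and suppose that $|\tilde r_3|\le B$. There is $L\ge1$, depending only on $B$ and the rates $b_i,c_i$, such that for $\lambda\ge L$ and $t\le T$
\begin{equation}\label{key}
e^{-\lambda t}|r(t)-\tilde r(t)|+\int_0^te^{-\lambda\tau}|f(v,r)-f(\tilde v,\tilde r)|\,d\tau\le L\int_0^te^{-\lambda\tau}|v-\tilde v|\,d\tau .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta=v_1+c_3v_2+b_3+b_4+b_5+c_4+c_5$. The function $r\exp\int_0^t\beta$ solves a linear system with nonnegative coefficients and data, whose Picard iterates are nonnegative. Thus $r\ge0$. Adding the three equations gives $|r|'=p_3-\sum_{i=3}^5b_ir_i$, and the first part follows.

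Put $\rho=r-\tilde r$, $w=v-\tilde v$ and $Q=(v_1+c_3v_2)|\rho_3|$. Subtract the two systems, use $v_ir_3-\tilde v_i\tilde r_3=v_i\rho_3+w_i\tilde r_3$, and multiply the equation for $\rho_i$ by $\operatorname{sgn}\rho_i$. Together with the formulas for $f_1,f_2$ this gives, almost everywhere,
\begin{align*}
|\rho_3|'&\le -Q+C(|w|+|\rho|),\\
(|\rho_4|+|\rho_5|)'&\le \phantom{-}Q+C|w|,\\
|f(v,r)-f(\tilde v,\tilde r)|&\le \phantom{-}Q+C(|w|+|\rho|),
\end{align*}
where $C$ depends only on $B$ and the rates. Add twice the first line to the other two. Then $Q$ cancels, and $N=2|\rho_3|+|\rho_4|+|\rho_5|$ satisfies
\[
N'+|f(v,r)-f(\tilde v,\tilde r)|\le L(|w|+N),\qquad N(0)=0 .
\]
Multiplying by $e^{-\lambda t}$ and integrating yields \eqref{key}.
\end{proof}

\subsection{Operators, semigroups, estimates}

Let $A_0$ be $\partial_{x_1}^2$ on $I$ and, for $h>0$, let $A_h$ be $\partial_{x_1}^2+h^{-2}\partial_{x_2}^2$ on $\Omega$, both with Neumann conditions. We quote three standard linear facts.
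\begin{itemize}
\item[(F1)] The operator $e^{tA_0}$ has a nonnegative symmetric kernel with integral $1$. Hence it is a contraction in every Lebesgue space on $I$, and it maps probability measures to probability densities.
\item[(F2)] If $U\in\{I,\Omega\}$, $w\in L_2(0,T;W^1_2(U))$ and $\partial_tw\in L_2(0,T;W^1_2(U)^*)$, then $\n{w_-(t)}_{L_2}^2=\n{w_-(0)}_{L_2}^2-2\int_0^t\langle\partial_tw,w_-\rangle\,d\tau$; see \cite{Wac}.
\item[(F3)] If $A$ generates an analytic semigroup on a Banach space $Y$ and $g\in L_1(0,T;Y)$ is locally H\"older continuous on $(0,T]$, then every mild solution of $w'=Aw+g$ lies in $C^1((0,T);Y)\cap C((0,T);D(A))$; see \cite[Chap.~4, Cor.~3.3]{Paz}.
\end{itemize}

The Cauchy--Schwarz inequality gives
\begin{equation}\label{embed}
\sum_{i,j}|\hat w_{ij}|\le C\n{w}_{Z_{1+}},\qquad \sum_i|\hat g_i|\le C\n{g}_{Z_2},
\end{equation}
so $Z_{1+}\subset C(\overline\Omega)$ and $Z_2\subset C(\overline I)$. The trace $\Tr w=w(\cdot,0)$ has coefficients $\sum_j\psi_j(0)\hat w_{ij}$, and its transpose $\Tr'g$ has coefficients $\psi_j(0)\hat g_i$. Since $\sum_j(1+j)^{-4s}<\infty$ for $s>1/4$, the same inequality gives
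\begin{equation}\label{trace}
\Tr\in\cL(X^s(\Omega),L_2(I)),\qquad \Tr'\in\cL(L_2(I),X^{-s}(\Omega)),\qquad s>1/4 .
\end{equation}

For $h>0$ the semigroup $S_h(t)=e^{t(A_h-b_1)}$ multiplies $\hat w_{ij}$ by $\exp(-t\Lambda^h_{ij})$, where
\begin{equation}\label{eig}
\Lambda^h_{ij}=b_1+(i\pi/2)^2+(j\pi/h)^2\ge C^{-1}(1+i+j/h)^2 .
\end{equation}
It is strongly continuous on each $X^s(\Omega)$. We include $h=0$ by setting $\Lambda^0_{i0}=b_1+(i\pi/2)^2$ and $\Lambda^0_{ij}=\infty$ for $j\ge1$, that is, $S_0(t)=Ee^{t(A_0-b_1)}P$. Define
\[
k_0(t)=e^{-b_1t},\qquad k_h(t)=e^{-b_1t}\Big(1+2\sum_{j\ge1}e^{-t(j\pi/h)^2}\Big)\quad\text{for }h>0 .
\]

\begin{lem}\label{lem:theta}
For $h\in[0,1]$ and $t>0$ we have $\Tr S_h(t)\Tr'=k_h(t)e^{tA_0}$ on finite measures, and
\[
0\le k_h(t)\le1+t^{-1/2},\qquad \n{k_h-k_0}_{L_1(0,\infty)}\le h^2/3 .
\]
\end{lem}

\begin{proof}
The operator multiplies $\hat g_i$ by $\sum_j\psi_j(0)^2\exp(-t\Lambda_{ij}^h)=k_h(t)e^{-t(i\pi/2)^2}$. The sum $2\sum_{j\ge1}e^{-t(j\pi/h)^2}$ is at most $2\int_0^\infty e^{-t(y\pi/h)^2}dy=h/\sqrt{\pi t}$, and its integral over $t>0$ is $2\sum_{j\ge1}(h/j\pi)^2=h^2/3$.
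\end{proof}

We return from Lebesgue norms to the spaces $Z_{1+}$ and $Z_2$ through the Duhamel integrals
\[
\cD_hg(t)=\int_0^tS_h(t-\tau)\Tr'g(\tau)\,d\tau,\qquad \cH g(t)=\int_0^te^{(t-\tau)dA_0}g(\tau)\,d\tau .
\]

\begin{lem}\label{lem:lin}
For $h\in[0,1]$, $t>0$, $s\in\mathbb R$ and $\sigma\ge0$ we have, in $\cL(X^s(\Omega),X^{s+\sigma}(\Omega))$,
\begin{equation}\label{smooth}
\n{S_h(t)}\le Ct^{-\sigma},\qquad \n{S_h(t)-S_0(t)}\le Ch^{4\theta}t^{-\sigma-2\theta}.
\end{equation}
Moreover,
\begin{align}
\n{\cD_hg}_{C([0,T];Z_{1+})}+\n{\cH g}_{C([0,T];Z_2)}&\le C\n{g}_{L_8(0,T;L_2(I))},\label{duh1}\\
\n{(\cD_h-\cD_0)g}_{C([0,T];Z_{1+})}&\le Ch^{4\theta}\n{g}_{L_q(0,T;L_2(I))}.\label{duh2}
\end{align}
\end{lem}

\begin{proof}
The first bound in \eqref{smooth} follows from \eqref{eig} and $\Lambda^\sigma e^{-t\Lambda}\le Ct^{-\sigma}$. So does the second, because only the modes $j\ge1$ contribute to it, and for these $1\le(h^2\Lambda^h_{ij})^{2\theta}$. In the same way $\n{e^{tdA_0}}_{\cL(L_2(I),Z_2)}\le Ct^{-1/2}$ for $t\le T$.

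By \eqref{trace} with $s=1/4+\theta$, the kernels of $\cD_h$ and $\cD_h-\cD_0$ are bounded in $\cL(L_2(I),Z_{1+})$ by $Ct^{-3/4-2\theta}$ and $Ch^{4\theta}t^{-3/4-4\theta}$. Since $3/4+2\theta<1-1/8$ and $3/4+4\theta<1-1/q$, H\"older's inequality gives \eqref{duh1} and \eqref{duh2}. Continuity in $t$ follows from the continuity of translations in $L_8$.
\end{proof}

\subsection{Auxiliary functions}

Let $m^\mu$ be the series with coefficients $p_1\psi_j(0)\hat\eta^\epsilon_i/\Lambda^h_{ij}$. Thus $m^\mu=p_1(b_1-A_h)^{-1}\Tr'\eta^\epsilon$ for $h>0$, and $m^{0,0}=Em^0$, where $m^0=p_1(b_1-A_0)^{-1}\delta\in Z_2$. The solution of \eqref{sysA}--\eqref{sysC} without reaction terms is described by
\[
\ell^\mu(t)=m^\mu+S_h(t)(u_{01}-m^\mu),\qquad a^\mu(t)=\big(\Tr\ell^\mu(t),\,e^{tdA_0}u_{02}\big).
\]

\begin{lem}\label{lem:aux}
For $\mu=(h,\epsilon)\in[0,1]^2$,
\begin{gather}
\n{m^\mu}_{Z_1}+\n{a^\mu}_{L_q(I_T)}\le C,\label{aux1}\\
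\n{m^{h,\epsilon}-m^{h,0}}_{Z_1}+\n{a^{h,\epsilon}-a^{h,0}}_{L_1(I_T)}\to0\quad\text{as }\epsilon\to0,\label{aux2}\\
\n{m^{h,\epsilon}-m^{0,\epsilon}}_{Z_1}\le Ch^{1/2},\qquad \n{a^{h,\epsilon}-a^{0,\epsilon}}_{L_1(I_T)}\le Ch^2.\label{aux3}
\end{gather}
\end{lem}

\begin{proof}
We have $|\hat\eta_i^\epsilon|\le1$, and $\hat\eta^\epsilon_i\to\hat\eta^0_i$ as $\epsilon\to0$. For $h>0$, by \eqref{eig}, the $(i,j)$ term of $\n{m^\mu}_{Z_1}^2$ is at most $C(1+i+j/h)^{-2-4\theta}$. The sum of these bounds over $j=0$, $i\ge0$ is at most $C$. Their sum over $j\ge1$, $i\ge0$ is at most $C\sum_{j\ge1}(j/h)^{-1-4\theta}\le Ch$. Since $m^{0,\epsilon}$ is the part $j=0$ of $m^{h,\epsilon}$, all claims about $m^\mu$ follow, the limit by dominated convergence. The rest of \eqref{aux2} then follows from \eqref{trace} and \eqref{smooth}.

Next, $a_1^\mu(t)$ is the sum of $\Tr S_h(t)u_{01}$ and
\begin{equation}\label{source}
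\Tr\big(m^\mu-S_h(t)m^\mu\big)=p_1\int_0^tk_h(\tau)e^{\tau A_0}\eta^\epsilon\,d\tau .
\end{equation}
To check \eqref{source}, compare coefficients, using $(1-e^{-t\Lambda})/\Lambda=\int_0^te^{-\tau\Lambda}d\tau$ and Lemma \ref{lem:theta}. By (F1), $e^{\tau A_0}\eta^\epsilon$ is a probability density, and it is bounded by $\sum_ie^{-\tau(i\pi/2)^2}\le1+\tau^{-1/2}$. Hence the integrand in \eqref{source} has $L_q(I)$ norm at most $(1+\tau^{-1/2})^{2-1/q}$, which is integrable on $(0,T)$. By \eqref{embed}, $\Tr S_h(t)u_{01}$ and $a_2^\mu$ are uniformly bounded. This proves \eqref{aux1}.

Finally, replace $h$ by $0$. By Lemma \ref{lem:theta}, \eqref{source} changes by at most $p_1h^2/3$ in $L_1(I)$. By \eqref{embed}, $\Tr S_h(t)u_{01}$ changes pointwise by at most $Ce^{-t\pi^2/h^2}$. Integration in $t$ completes the proof of \eqref{aux3}.
\end{proof}

\section{The problem on the boundary}\label{sec:boundary}

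For $v\in L_1(I_T)^2$ we form $R[v]$ at almost every $x_1$, with $r_0=(u_{03},u_{04},u_{05})(x_1)$. It is measurable on $I_T$, being a limit of Picard iterates. For $g=(g_1,g_2)\in L_1(I_T)^2$ let
\[
\cK_hg(t)=\Big(\int_0^tk_h(t-\tau)e^{(t-\tau)A_0}g_1(\tau)\,d\tau,\ \cH g_2(t)\Big).
\]
By Lemma \ref{lem:theta},
\begin{equation}\label{KD}
\cK_hg=(\Tr\cD_hg_1,\cH g_2)\qquad\text{if }g_1\in L_8(0,T;L_2(I)).
\end{equation}
Duhamel's formula for \eqref{sys} thus leads to the equation
\begin{equation}\label{volt}
v=a^\mu+\cK_hf(v,R[v]),
\end{equation}
which makes sense for $h=0$ as well.

\begin{theo}\label{th:boundary}
For each $\mu\in[0,1]^2$, equation \eqref{volt} has exactly one solution $v^\mu\in L_1(I_T)^2$ for which $r^\mu=R[v^\mu]$ is bounded. Both $v^\mu$ and $r^\mu$ are nonnegative, the bound on $r^\mu$ does not depend on $\mu$ or $T$, and $f^\mu=f(v^\mu,r^\mu)$ satisfies $\n{f^\mu}_{L_q(I_T)}\le C$. The quantity
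\[
\Delta(\mu,\nu)=\n{f^\mu-f^\nu}_{L_8(I_T)}+\sup_{t\le T}\n{r^\mu(t)-r^\nu(t)}_{L_p(I)}
\]
satisfies
\begin{equation}\label{Delta}
\lim_{\epsilon\to0}\Delta\big((h,\epsilon),(h,0)\big)=0,\qquad \Delta\big((h,0),(0,0)\big)\le Ch^{4\theta}.
\end{equation}
\end{theo}

\begin{proof}
\textbf{Step 1 - the contraction.}
For $n\in\{1,q\}$ and $\lambda\ge1$ let $\n{g}_{n,\lambda}=\n{e^{-\lambda t}g}_{L_n(I_T)}$. By (F1), Lemma \ref{lem:theta} and Young's inequality,
\begin{equation}\label{young}
\n{\cK_hg}_{n,\lambda}\le\int_0^\infty e^{-\lambda t}(1+t^{-1/2})\,dt\ \n{g}_{n,\lambda}\le3\lambda^{-1/2}\n{g}_{n,\lambda}.
\end{equation}
Put $F(v)=f(v_+,R[v_+])$. By Lemma \ref{lem:ode}, $R[v_+]$ is nonnegative and bounded independently of $v$ and $T$, so $|F(v)|\le C(1+|v|)$. From this and from \eqref{key}, integrated over $I$, we get $L\ge1$ such that for $\lambda\ge L$
\[
\n{F(v)-F(\tilde v)}_{1,\lambda}\le L\n{v-\tilde v}_{1,\lambda},\qquad \n{F(v)}_{q,\lambda}\le C+L\n{v}_{q,\lambda}.
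\]
Take $\lambda=36L^2$. Then $\Phi(v)=a^\mu+\cK_hF(v)$ is a contraction with constant $1/2$ on the whole of $L_1(I_T)^2$, normed by $\n{\cdot}_{1,\lambda}$. Call its fixed point $v^\mu$, and set $r^\mu=R[v^\mu_+]$ and $f^\mu=F(v^\mu)$. By \eqref{aux1}, $\n{\Phi(v)}_{q,\lambda}\le C+\frac12\n{v}_{q,\lambda}$, so the iterates starting from $0$ are bounded in $L_q(I_T)$. Fatou's lemma gives $\n{v^\mu}_{L_q(I_T)}\le C$, and hence $\n{f^\mu}_{L_q(I_T)}\le C$.

\textbf{Step 2 - dependence on $\mu$.}
Let $\nu=(h',\epsilon')$ and $\omega=\n{a^\mu-a^\nu}_{L_1(I_T)}+\n{k_h-k_{h'}}_{L_1(0,T)}$. In the identity
\[
v^\mu-v^\nu=(a^\mu-a^\nu)+(\cK_h-\cK_{h'})f^\nu+\cK_h(f^\mu-f^\nu)
\]
the first two terms have norm $\n{\cdot}_{1,\lambda}$ at most $C\omega$, and the third at most $\frac12\n{v^\mu-v^\nu}_{1,\lambda}$. Absorbing the third term and using \eqref{key} again, we obtain
\begin{equation}\label{stab}
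\n{v^\mu-v^\nu}_{L_1(I_T)}+\n{f^\mu-f^\nu}_{L_1(I_T)}+\sup_{t\le T}\n{r^\mu(t)-r^\nu(t)}_{L_1(I)}\le C\omega .
\end{equation}
Now apply H\"older's inequality, between $L_1$ and $L_q$ for $f^\mu-f^\nu$ and between $L_1$ and $L_\infty$ for $r^\mu-r^\nu$. By \eqref{q} and $1/p>2\theta$ it gives $\Delta(\mu,\nu)\le C\omega^{2\theta}$. Lemmas \ref{lem:theta} and \ref{lem:aux} then yield \eqref{Delta}.

\textbf{Step 3 - nonnegativity.}
For every $\mu$ define
\begin{equation}\label{defu}
u_1^\mu=\ell^\mu+\cD_hf_1^\mu,\qquad u_2^\mu=e^{tdA_0}u_{02}+\cH f_2^\mu,\qquad (u_3^\mu,u_4^\mu,u_5^\mu)=r^\mu .
\end{equation}
By \eqref{KD}, $(\Tr u_1^\mu,u_2^\mu)=v^\mu$. Suppose first that $h,\epsilon>0$, and put $g=f_1^\mu+p_1\eta^\epsilon\in L_8(I_T)$. Then $u_1^\mu=S_h(t)u_{01}+\cD_hg$. By \eqref{duh1}, and by differentiating each coefficient,
\begin{equation}\label{strong}
\begin{aligned}
u_1^\mu&\in C([0,T];Z_{1+}),&\qquad\partial_tu_1^\mu&=(A_h-b_1)u_1^\mu+\Tr'g,\\
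u_2^\mu&\in C([0,T];Z_2),&\partial_tu_2^\mu&=dA_0u_2^\mu+f_2^\mu .
\end{aligned}
\end{equation}
Both right hand sides lie in $L_2(0,T;X^{-1/2})$. For $w=u_1^\mu$ we get
\[
\langle\partial_tw,w_-\rangle=\int_\Omega\big(|\partial_{x_1}w_-|^2+h^{-2}|\partial_{x_2}w_-|^2+b_1w_-^2\big)+\int_Ig\,(v_1^\mu)_-\ge0,
\]
because $g=c_2(v_2^\mu)_++c_4r_4^\mu+p_1\eta^\epsilon\ge0$ wherever $v_1^\mu<0$. By (F2), $u_1^\mu\ge0$. Likewise $u_2^\mu\ge0$, because $f_2^\mu=c_1(v_1^\mu)_++c_5r_5^\mu\ge0$ wherever $v_2^\mu<0$. So $v^\mu\ge0$ for $h,\epsilon>0$. By \eqref{stab} and Lemmas \ref{lem:theta} and \ref{lem:aux}, this extends first to $\epsilon=0$ and then to $h=0$. Hence $v^\mu_+=v^\mu$, and $v^\mu$ solves \eqref{volt}.

\textbf{Step 4 - uniqueness.}
Let $\tilde v$ solve \eqref{volt} with $R[\tilde v]$ bounded. Since $v^\mu\ge0$, inequality \eqref{key} applies to $v^\mu$ and $\tilde v$, with some constant $\tilde L$. For $\lambda=36\tilde L^2$, \eqref{young} gives $\n{v^\mu-\tilde v}_{1,\lambda}\le\frac12\n{v^\mu-\tilde v}_{1,\lambda}$, so $\tilde v=v^\mu$.
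\end{proof}

By uniqueness, the solutions obtained for different $T$ agree. Thus \eqref{defu} defines $u^\mu$ for all $t\ge0$.

\section{Well-posedness and dimension reduction}\label{sec:main}

\subsection{Definition of M-mild solution}

The following is the notion of solution introduced in \cite{Mal3}, written in our notation.

\begin{defi}
Let $h\in(0,1]$, $\epsilon\in[0,1]$ and $0<T\le\infty$. Given $u$, put
\[
z=(u_1-m^\mu,\ u_2,\ u_3,\ u_3+u_4,\ u_3+u_4+u_5)
\]
and $f_i=f_i(v,r)$, where $v=(\Tr u_1,u_2)$ and $r=(u_3,u_4,u_5)$. We call $u$ an \textbf{M-mild solution} of \eqref{sys} on $[0,T)$ if
\begin{equation}\label{reg}
\begin{gathered}
z_i\in C([0,T);Z_i)\ \text{ for }i=1,2,3,\qquad z_4,z_5\in C([0,T);L_\infty(I)),\\
t^{2\theta}z_1\in L_\infty(0,T';Z_{1+})\ \text{ for }T'<T,\qquad z_3\in L_\infty(0,T;L_\infty(I)),
\end{gathered}
\end{equation}
and if for all $t\in[0,T)$
\begin{subequations}\label{mild}
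\begin{align}
z_1(t)&=S_h(t)(u_{01}-m^\mu)+\cD_hf_1(t),\qquad z_2(t)=e^{tdA_0}u_{02}+\cH f_2(t),\label{mildA}\\
z_3(t)&=e^{-t\Tr m^\mu}u_{03}+\int_0^te^{-(t-\tau)\Tr m^\mu}\big(f_3+u_3\Tr m^\mu\big)\,d\tau,\label{mildB}\\
z_l(t)&=\sum_{i=3}^l\Big(u_{0i}+\int_0^tf_i\,d\tau\Big),\qquad l=4,5.\label{mildC}
\end{align}
\end{subequations}
\end{defi}

For $\epsilon>0$ a stronger notion is also used in \cite{Mal3}. Fix any $s'\in(1/2+\theta,3/4)$. A global \emph{$\mathcal X^\alpha$ solution} is a function $u$ with $u(0)=u_0$ which satisfies \eqref{sysD} and the two equations in \eqref{strong}, and for which
\begin{align*}
u_1&\in C([0,\infty);Z_{1+})\cap C((0,\infty);X^{s'}(\Omega))\cap C^1((0,\infty);X^{s'-1}(\Omega)),\\
u_2&\in C([0,\infty);Z_2)\cap C((0,\infty);X^1(I))\cap C^1((0,\infty);L_2(I)),\\
r&\in C([0,\infty);L_\infty(I)^3)\cap C^1((0,\infty);L_\infty(I)^3).
\end{align*}

\subsection{The main results}

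\begin{theo}\label{th:wp}
Assume \eqref{ass}. For all $h\in(0,1]$, $\epsilon\in[0,1]$ and $0<T\le\infty$, system \eqref{sys} has exactly one M-mild solution on $[0,T)$, namely $u^{h,\epsilon}$. It is nonnegative, and for $\epsilon>0$ it is an $\mathcal X^\alpha$ solution. For every $h\in(0,1]$ and finite $T$,
\begin{equation}\label{limeps}
\lim_{\epsilon\to0^+}\sum_{i=1}^5\n{u_i^{h,\epsilon}-u_i^{h,0}}_{L_\infty(0,T;Z_i)}=0 .
\end{equation}
\end{theo}

In the limit model \textbf{[HKCS].1D} all unknowns live on $I$, and $v=(u_1,u_2)$. It consists of
\[
\partial_tu_1-\partial_{x_1}^2u_1+b_1u_1=f_1(v,r)+p_1\delta
\]
and \eqref{sysC}, \eqref{sysD}, with Neumann conditions for $u_1,u_2$ and initial value $(Pu_{01},u_{02},\dots,u_{05})$. We call a solution \emph{classical} if $v$ is continuous on $[0,\infty)\times\overline I$, $r\in C^1([0,\infty);L_\infty(I)^3)$ and
\[
u_1-m^0,\ u_2\in C((0,\infty);X^1(I))\cap C^1((0,\infty);L_2(I)).
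\]
The solutions constructed in \cite{Mal2} for continuous data are of this kind.

\begin{theo}\label{th:dim}
Assume \eqref{ass}. Then \textbf{[HKCS].1D} has exactly one classical solution $u^0$. Put $z_1^h=u_1^{h,0}-m^{h,0}$ and $z_1^0=E(u_1^0-m^0)$. For every finite $T$ and all $h\in(0,1]$,
\begin{equation}\label{limh}
\n{t^{2\theta}(z_1^h-z_1^0)}_{L_\infty(0,T;Z_{1+})}+\sum_{i=2}^5\n{u_i^{h,0}-u_i^0}_{L_\infty(0,T;Z_i)}\le Ch^{4\theta}.
\end{equation}
\end{theo}

\begin{rem}
Theorem 3 of \cite{Mal3} states that the left side of \eqref{limh} tends to $0$, and its proof gives at best the rate $h^\theta$. The exponent $4\theta$ is optimal. Indeed, let $p_1=p_3=0$, all $c_i=0$ and $u_0=(1+\cos\pi x_2,0,0,0,0)$. Then $z_1^h-z_1^0=e^{-t(b_1+\pi^2/h^2)}\cos\pi x_2$, and one takes $t=h^2$.
\end{rem}

\subsection{Proof of Theorem \ref{th:wp}}

\textbf{Step 1 - uniqueness.}
Let $u$ be an M-mild solution and $T'<T$. By \eqref{reg} and \eqref{trace}, $r$ is bounded on $I_{T'}$ and $v\in C([0,T'];L_2(I))^2$. Hence all $f_i$ lie in $L_\infty(0,T';L_2(I))$. For almost every $x_1$ the number $\Tr m^\mu(x_1)$ is finite, so by variation of constants \eqref{mildB} and \eqref{mildC} are equivalent to $r=R[v]$. Taking the trace in \eqref{mildA} and using \eqref{KD}, we see that $v$ solves \eqref{volt}. Theorem \ref{th:boundary} gives $(v,r)=(v^\mu,r^\mu)$, and then \eqref{mildA} gives $u_1=u_1^\mu$.

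\textbf{Step 2 - existence.}
The function $u^\mu$ satisfies \eqref{mild}, by \eqref{defu} and the equivalence just noted. We check \eqref{reg}. The conditions on $z_1,z_2$ follow from Lemma \ref{lem:lin}, because $u_{01}-m^\mu\in Z_1$, $u_{02}\in Z_2$ and $f^\mu\in L_q(I_{T'})^2$. The function $r^\mu$ is bounded on $(0,\infty)\times I$ and continuous in $t$ for almost every $x_1$, so it is continuous with values in $L_p(I)^3$.\footnote{Letting $t\to\infty$ in \eqref{source} shows that $\Tr m^\mu\ge0$. By \eqref{mildB}, $z_3$ is then even continuous from $(0,\infty)$ to $L_\infty(I)$, and in particular strongly measurable.} Finally, $f_3+f_4$ and $f_5$ do not contain $v_1$, so they are bounded on $I_{T'}$. Thus $z_4,z_5$ are locally Lipschitz with values in $L_\infty(I)$.

\textbf{Step 3 - the limit $\epsilon\to0$.}
By \eqref{defu},
\[
u_1^{h,\epsilon}-u_1^{h,0}=(1-S_h(t))(m^{h,\epsilon}-m^{h,0})+\cD_h(f_1^{h,\epsilon}-f_1^{h,0}),\qquad
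u_2^{h,\epsilon}-u_2^{h,0}=\cH(f_2^{h,\epsilon}-f_2^{h,0}).
\]
So \eqref{limeps} follows from \eqref{aux2}, Lemma \ref{lem:lin} and \eqref{Delta}. We showed in the proof of Theorem \ref{th:boundary} that $u^{h,\epsilon}\ge0$ for $\epsilon>0$. By \eqref{limeps}, also $u^{h,0}\ge0$.

\textbf{Step 4 - regularity for $\epsilon>0$.}
We omit the index $\mu$ and take $T$ finite. By \eqref{strong} and \eqref{embed}, $v$ is continuous on $\overline{I_T}$. Equations \eqref{sysD} then show that $r$ is Lipschitz, and hence $C^1$, from $[0,T]$ to $L_\infty(I)^3$. So $g$ and $f_2$ in \eqref{strong} lie in $C([0,T];L_2(I))$.

Since $s'<3/4$, \eqref{trace} and \eqref{smooth} show that the norm of $S_h(t)\Tr'$ in $\cL(L_2(I),X^{s'}(\Omega))$ is integrable on $(0,T)$. Therefore $u_1\in C((0,T];X^{s'}(\Omega))$, and \eqref{strong} gives $u_1\in C^1((0,T];X^{s'-1}(\Omega))$ and $u_2\in C^1([0,T];X^{-1/2}(I))$. Apply H\"older's inequality in the form $\n{w}_{X^{s-\gamma}}\le\n{w}_{X^s}^{1-\gamma}\n{w}_{X^{s-1}}^{\gamma}$, $0<\gamma<1$, to time increments. It shows that $u_1$ and $u_2$ are locally H\"older continuous on $(0,T]$ with values in $X^{1/2}(\Omega)$ and $L_2(I)$ respectively. Hence $f_2$ is locally H\"older continuous with values in $L_2(I)$, and (F3) gives the remaining regularity of $u_2$. \qed

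\subsection{Proof of Theorem \ref{th:dim}}

\textbf{Step 1 - identification of the limit.}
We have $k_0(t)=e^{-b_1t}$ and $a_1^{0,0}(t)=m^0+e^{t(A_0-b_1)}(Pu_{01}-m^0)$. So for $\mu=(0,0)$, equation \eqref{volt} is exactly the pair of Duhamel formulas for $u_1-m^0$ and $u_2$ in \textbf{[HKCS].1D}. By Theorem \ref{th:boundary}, any classical solution equals $(v^{0,0},r^{0,0})$.

Conversely, $m^0$, $Pu_{01}$ and $u_{02}$ lie in $Z_2$, so $v^{0,0}\in C([0,T];Z_2)^2$ by \eqref{duh1}. As in Step 4 above, $r^{0,0}$ is $C^1$ with values in $L_\infty(I)^3$, and $v^{0,0}$ is $C^1$ with values in $X^{-1/2}(I)^2$. Hence $v^{0,0}$ and $f^{0,0}$ are H\"older continuous with values in $L_2(I)^2$, and (F3) shows that $u^0=(v^{0,0},r^{0,0})$ is classical. Since $u_1^{0,0}$ does not depend on $x_2$, we have $z_1^0=u_1^{0,0}-m^{0,0}$.

\textbf{Step 2 - the estimate.}
By \eqref{defu} and the identity $S_h(t)m^{0,0}=S_0(t)m^{0,0}$,
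\[
z_1^h-z_1^0=(S_h(t)-S_0(t))u_{01}-S_h(t)(m^{h,0}-m^{0,0})+\cD_h(f_1^{h,0}-f_1^{0,0})+(\cD_h-\cD_0)f_1^{0,0}.
\]
We bound the four terms in $Z_{1+}$. The first is at most $Ch^{4\theta}t^{-2\theta}$ by \eqref{smooth}. The second is at most $Ch^{1/2}t^{-2\theta}\le Ch^{4\theta}t^{-2\theta}$ by \eqref{smooth} and \eqref{aux3}. The third is at most $Ch^{4\theta}$ by \eqref{duh1} and \eqref{Delta}, and so is the fourth by \eqref{duh2}. Likewise $u_2^{h,0}-u_2^0=\cH(f_2^{h,0}-f_2^{0,0})$ has norm at most $Ch^{4\theta}$ in $Z_2$. The bounds for $i=3,4,5$ are contained in \eqref{Delta}. \qed

\end{document}
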